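\documentclass{article}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{{\bf k}}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\qed}{\hfill\fbox{}\par\smallskip}

\title{{\bf A short proof of the classification of\\
$A$-hypergeometric systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Saito classified the $A$-hypergeometric systems of a fixed matrix $A$
up to $D$-isomorphism, in terms of finite sets attached to the parameter
and to the faces of the cone generated by $A$.
We give a short self-contained proof of both directions of his theorem,
valid for every integer matrix.
Each side of the equivalence is shown to mean that two explicit ideals
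of a polynomial ring are the unit ideal.
The tools are the Nullstellensatz and Nakayama's lemma.
\end{abstract}

\section{Introduction}

An integer matrix $A$ and a parameter vector $\beta$ determine a module
$M_A(\beta)$ over the Weyl algebra $D$, the {\it $A$-hypergeometric system}
of Gel'fand, Kapranov and Zelevinskii (\cite{GZK}).
For homogeneous $A$, Saito proved that the isomorphism class of $M_A(\beta)$
is encoded by certain finite sets $E_\tau(\beta)$, one for each face $\tau$
of the cone generated by $A$ (\cite{Iso}).
He separated non-isomorphic systems by the formal series solutions of
\cite{SST}, and he constructed isomorphisms by means of the symmetry algebra,
its $b$-ideals, and standard pairs.
Several authors have returned to the theorem:
Saito and Traves removed the homogeneity assumption, using the ring of
differential operators of the semigroup algebra (\cite{ST});
Saito matched the classification with that of the graded simple modules over
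this ring (\cite{Prim});
Berkesch gave a simple proof of one implication (\cite[Section 7]{Berkesch}),
based on quasidegrees and on the Euler--Koszul homology of
Matusevich, Miller and Walther (\cite{MMW}).

Our aim is to prove the whole theorem without any of these theories.
We stay in the polynomial ring $\kk[\theta_1,\ldots,\theta_n]$, where
$\theta_j=x_j\partial_j$, and ask whether one explicit ideal contains $1$.
The Nullstellensatz answers this question one point at a time, so no
decomposition of the ideal is needed.
The only-if-part then becomes a comparison of coefficients,
and the if-part becomes one application of Nakayama's lemma.

Some ingredients come from earlier work, although we prove all that we use.
Our ideal $J_\chi$ is the distraction of the monomial ideal $M_\chi$ of
\cite[Section 4]{Iso}.
Proposition \ref{prop:unit} is an $n$-variable analogue of a $d$-variable
criterion of Saito and Traves (\cite[Lemma 4.1.4]{ST}; see also
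\cite[Section 3]{Prim}, and \cite{MV} for a related equivalence of weights).
The weight decomposition in Lemma \ref{lemma:weights} appears, for right
modules, in \cite[Section 5.1]{Prim}.
The endomorphisms $\varepsilon_i$ are those of \cite[Section 4]{MMW}, and
Nakayama's lemma takes the place of the vanishing results for
Euler--Koszul homology in that paper.
What we contribute is the direct route from these elementary pieces to both
implications.

In Section 2, we state the theorem (Theorem \ref{theorem:main}) and translate
the inclusions $E_\tau(\beta)\subset E_\tau(\beta')$ into a unit ideal
condition.
In Section 3, we realize all the $M_A(\beta)$ as subquotients of one
$D$-module and prove the only-if-part.
Section 4 contains the if-part and a formula for the isomorphism.
Section 5 illustrates the criterion on a monomial curve.

\section{Main theorem}

Let $\kk$ be a field of characteristic zero, and put $\NN=\{0,1,2,\ldots\}$.
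Fix any integer $d\times n$-matrix $A=(a_1,\ldots,a_n)=(a_{ij})$;
we also write $A$ for its set of columns.
In the Weyl algebra
$D=\kk\langle x_1,\ldots,x_n,\partial_1,\ldots,\partial_n\rangle$, put
$$
\theta_j=x_j\partial_j,\qquad
s_i=\sum_{j=1}^n a_{ij}\theta_j,\qquad
R=\kk[\theta_1,\ldots,\theta_n].
$$
For $\beta\in\kk^d$, consider the ideals
\begin{align*}
I_A&=\langle\,\partial^u-\partial^w\mid u,w\in\NN^n,\ Au=Aw\,\rangle
\subset\kk[\partial],\\
L_\beta&=\langle\, s_1-\beta_1,\ldots,s_d-\beta_d\,\rangle\subset R.
\end{align*}
Then $M_A(\beta)=D/(DI_A+DL_\beta)$.
For a face $\tau$ of the cone $\QQ_{\geq0}A$, Saito's set is
$$
E_\tau(\beta)=\{\,\lambda\in\kk(A\cap\tau)/\ZZ(A\cap\tau)\mid
\beta-\lambda\in\NN A+\ZZ(A\cap\tau)\,\},
$$
where the span of the empty set is $\{0\}$.

\begin{theorem}[{\rm Saito \cite{Iso}, Saito--Traves \cite{ST}}]
\label{theorem:main}
Let $\beta,\beta'\in\kk^d$. There is a $D$-isomorphism
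$M_A(\beta)\simeq M_A(\beta')$ if and only if
$E_\tau(\beta)=E_\tau(\beta')$ for every face $\tau$ of $\QQ_{\geq0}A$.
\end{theorem}

Besides elementary facts on faces of cones, the proof uses the following
two textbook results (\cite{AM}).
\begin{itemize}
\item
{\it Nullstellensatz.} An ideal of $R$ with no zero in $\bar\kk^n$ equals $R$.
Here $\bar\kk$ is an algebraic closure of $\kk$.
\item
{\it Nakayama's lemma.} If $Q$ is a finitely generated $R$-module and $L$ is
an ideal with $LQ=Q$, then $pQ=0$ for some $p\in1+L$.
\end{itemize}

For $u\in\NN^n$, put
$[\theta]_u=\prod_{j}\theta_j(\theta_j-1)\cdots(\theta_j-u_j+1)$.
Its value at $v\in\bar\kk^n$ satisfies
\begin{equation}
\label{eq:nonzero}
[v]_u\neq0\iff u_j\leq v_j\ \mbox{ for all $j$ with $v_j\in\NN$}.
\end{equation}
For $\chi\in\kk^d$, define
$$
J_\chi=\langle\,[\theta]_u\mid u\in\NN^n,\ Au\in\chi+\NN A\,\rangle\subset R.
$$

\begin{proposition}
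\label{prop:unit}
We have $E_\tau(\beta)\subset E_\tau(\beta')$ for all faces $\tau$ if and
only if
\begin{equation}
\label{eq:unit}
J_{\beta-\beta'}+L_\beta=R.
\end{equation}
\end{proposition}

{\bf Proof.}
Assume (\ref{eq:unit}). Represent an element of $E_\tau(\beta)$ by $Al$, where
$l\in\kk^n$ and $l_j=0$ for $a_j\notin\tau$.
Membership in $E_\tau(\beta)$ means that $\beta=Av$ for some $v\in l+\ZZ^n$
with $v_j\in\NN$ for all $a_j\notin\tau$.
Since $L_\beta$ vanishes at $v$, some generator $[\theta]_u$ of
$J_{\beta-\beta'}$ does not.
Write $Au=\beta-\beta'+Aw$ with $w\in\NN^n$, and put $v'=v-u+w$.
Then $\beta'=Av'$ and $v'\in l+\ZZ^n$, and (\ref{eq:nonzero}) gives
$v'_j\in\NN$ for all $a_j\notin\tau$.
Hence $Al$ represents an element of $E_\tau(\beta')$.

Conversely, assume the inclusions, and let $v\in\bar\kk^n$ satisfy $Av=\beta$.
By the Nullstellensatz, it is enough to find a generator of
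$J_{\beta-\beta'}$ that is nonzero at $v$. Put
$$
S=\{\,j\mid v_j\notin\NN\,\},\qquad
b=\sum_{j\in S}a_j,\qquad
\lambda=\sum_{j\in S}v_ja_j,
$$
and let $\tau$ be the smallest face containing $b$.
It contains every $a_j$ with $j\in S$.
Since $\beta-\lambda=\sum_{j\notin S}v_ja_j\in\NN A$, the vector $\lambda$ lies
in $\kk^d\cap\bar\kk(A\cap\tau)=\kk(A\cap\tau)$ and represents an element of
$E_\tau(\beta)$. Therefore
$$
\beta'-\lambda\in\NN A+\ZZ(A\cap\tau).
$$
As $b$ lies in the relative interior of $\tau$, a positive multiple of $b$ is
a combination of all the $a_j\in\tau$ with positive integer coefficients.
Hence $\beta'-\lambda+mb\in\NN A$ for some $m\in\NN$.
Put $u_j=m$ for $j\in S$ and $u_j=v_j$ for $j\notin S$.
Then $Au=\beta-\lambda+mb\in\beta-\beta'+\NN A$, and $[v]_u\neq0$ by
(\ref{eq:nonzero}).
\qed

\section{Weight spaces}

Let $W=\bigoplus_{\gamma\in\kk^d}R\,t^\gamma$ be the free $R$-module on symbols
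$t^\gamma$, and let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$. Define
$$
x_j\cdot f(\theta)\,t^\gamma=\theta_jf(\theta-e_j)\,t^{\gamma+a_j},\qquad
\partial_j\cdot f(\theta)\,t^\gamma=f(\theta+e_j)\,t^{\gamma-a_j}.
$$
Operators with different indices commute, while $x_j\partial_j$ and
$\partial_jx_j$ act as multiplication by $\theta_j$ and $\theta_j+1$.
Thus $W$ is a left $D$-module on which $R\subset D$ acts by multiplication, and
\begin{equation}
\label{eq:action}
x^u\partial^w\cdot t^\beta=[\theta]_u\,t^{\beta+Au-Aw}\qquad(u,w\in\NN^n).
\end{equation}
Since $s_i(\theta\pm e_j)=s_i(\theta)\pm a_{ij}$, the maps
$$
\varepsilon_i:W\longrightarrow W,\qquad
f\,t^\gamma\longmapsto(s_i-\gamma_i)f\,t^\gamma\qquad(i=1,\ldots,d)
$$
are $D$-linear.
If a $D$-submodule of $W$ has the form $N=\bigoplus_\gamma N_\gamma t^\gamma$
with ideals $N_\gamma\subset R$, then
$$
\varepsilon N:=\sum_{i=1}^d\varepsilon_i(N)
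=\bigoplus_\gamma L_\gamma N_\gamma\,t^\gamma
$$
is a $D$-submodule of $N$.

\begin{lemma}
\label{lemma:weights}
We have $Dt^\beta=\bigoplus_\gamma J_{\gamma-\beta}\,t^\gamma$, and
$1\mapsto t^\beta$ defines a $D$-isomorphism
$$
M_A(\beta)\simeq Dt^\beta/\varepsilon(Dt^\beta)
=\bigoplus_\gamma\,(J_{\gamma-\beta}/L_\gamma J_{\gamma-\beta})\,t^\gamma.
$$
\end{lemma}

{\bf Proof.}
By (\ref{eq:action}), $Dt^\beta$ is spanned over $\kk$ by the
$[\theta]_ut^\gamma$ with $Au\in\gamma-\beta+\NN A$.
It is also an $R$-module, whence the first statement.

Again by (\ref{eq:action}), $I_A$ annihilates $t^\beta$.
The module $D/DI_A$ is spanned by the $x^u\partial^w$, where $u\in\NN^n$ and
one $w$ is chosen for each value of $Aw$.
These operators send $t^\beta$ to linearly independent elements, because the
polynomials $[\theta]_u$ are linearly independent.
Hence $D/DI_A\simeq Dt^\beta$.
Under this isomorphism, the image of $DL_\beta$ is
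$\sum_iD\,\varepsilon_i(t^\beta)=\varepsilon(Dt^\beta)$.
\qed

From now on we identify $M_A(\beta)$ with $Dt^\beta/\varepsilon(Dt^\beta)$.

\medskip
{\bf Proof of the only-if-part of Theorem \ref{theorem:main}.}
Let $\varphi:M_A(\beta')\to M_A(\beta)$ be an isomorphism.
On the $\gamma$-th summand of $M_A(\beta)$, each $s_i$ acts as the scalar
$\gamma_i$.
Since $L_{\beta'}$ annihilates $\varphi(1)$, this element is the class of
$f\,t^{\beta'}$ for some $f\in R$.
It generates $M_A(\beta)$, so that
$$
t^\beta\in Df\,t^{\beta'}+\varepsilon(Dt^\beta)
\subset Dt^{\beta'}+\varepsilon(Dt^\beta).
$$
Taking coefficients of $t^\beta$, we get $1\in J_{\beta-\beta'}+L_\beta$.
By Proposition \ref{prop:unit}, $E_\tau(\beta)\subset E_\tau(\beta')$ for all
$\tau$. The opposite inclusions follow by symmetry.
\qed

\section{Contiguity operators}

We compare two systems by mapping both of them to a third module.

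\medskip
{\bf Proof of the if-part of Theorem \ref{theorem:main}.}
Suppose that $E_\tau(\beta)=E_\tau(\beta')$ for all $\tau$. Put
$$
N'=Dt^{\beta'}\ \subset\ N=Dt^\beta+Dt^{\beta'}.
$$
By Proposition \ref{prop:unit}, $1\in J_{\beta-\beta'}+L_\beta$, and hence
$t^\beta\in N'+\varepsilon N$.
The right-hand side is a $D$-module, so $N=N'+\varepsilon N$.
In other words, the ideals $N'_\gamma\subset N_\gamma$ of the Noetherian ring
$R$ satisfy
$$
N_\gamma=N'_\gamma+L_\gamma N_\gamma\qquad\mbox{for every $\gamma$}.
$$
Nakayama's lemma, applied to $N_\gamma/N'_\gamma$, gives $p\in1+L_\gamma$ with
$pN_\gamma\subset N'_\gamma$.
Multiplication by $p$ is then inverse to the natural map
$$
N'_\gamma/L_\gamma N'_\gamma\longrightarrow N_\gamma/L_\gamma N_\gamma,
$$
because $p$ acts as the identity on both quotients.
Thus the natural $D$-homomorphism
$M_A(\beta')=N'/\varepsilon N'\to N/\varepsilon N$ is bijective.
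Since $N$ is symmetric in $\beta$ and $\beta'$, so is the natural map
$M_A(\beta)\to N/\varepsilon N$.
Therefore $M_A(\beta)\simeq M_A(\beta')$.
\qed

The proof also shows how to write the isomorphism down.

\begin{corollary}
\label{cor:operator}
Suppose that $M_A(\beta)\simeq M_A(\beta')$. Choose any finite expression
$$
1\equiv\sum_uc_u[\theta]_u\pmod{L_\beta},
$$
where $c_u\in R$ and $Au=\beta-\beta'+Aw(u)$ with $w(u)\in\NN^n$.
Then right multiplication by $P=\sum_uc_u\,x^u\partial^{w(u)}$ induces an
isomorphism $M_A(\beta)\to M_A(\beta')$.
\end{corollary}

{\bf Proof.}
Such an expression exists by (\ref{eq:unit}).
By (\ref{eq:action}), $Pt^{\beta'}\equiv t^\beta$ modulo $\varepsilon N$.
Hence the isomorphism $M_A(\beta)\simeq N/\varepsilon N\simeq M_A(\beta')$
sends $1$ to $P$.
\qed

\section{A monomial curve}

Condition (\ref{eq:unit}) can be checked without reference to faces.
We take the matrix and two of the holes from the last example of \cite{Iso}:
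$$
A=\begin{pmatrix}1&1&1&1&1\\0&2&4&7&9\end{pmatrix},\qquad
\beta={}^t(2,12),\qquad\beta'={}^t(2,10).
$$
Here
$$
\beta-\beta'=a_2-a_1=a_3-a_2=a_5-a_4=a_1+2a_4-3a_3.
$$
Hence $J_{\beta-\beta'}$ contains $\theta_2$, $\theta_3$, $\theta_5$ and
$\theta_1\theta_4(\theta_4-1)$.
The only common zero of $L_\beta$ and the first three is $(2/7,0,0,12/7,0)$,
where the fourth does not vanish.
Likewise $J_{\beta'-\beta}$ contains $\theta_1$, $\theta_2$, $\theta_4$ and
$\theta_3(\theta_3-1)(\theta_3-2)$.
The only common zero of $L_{\beta'}$ and the first three is $(0,0,8/5,0,2/5)$,
where again the fourth does not vanish.
Both unit ideal conditions hold, and so $M_A(\beta)\simeq M_A(\beta')$.

\section{Final remark}

The $b$-ideal $B_\chi$ of \cite{Iso} is the intersection of $J_\chi$ with
$\kk[s_1,\ldots,s_d]$.
Its elements yield contiguity operators that work for all parameters at once,
and computing it is where standard pairs enter the original proof.
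The classification concerns only two parameters at a time, and for this
the ideal $J_\chi$ itself is enough.
Accordingly, the operator of Corollary \ref{cor:operator} depends on the
parameters, and we do not claim that it belongs to the symmetry algebra.

\begin{thebibliography}{9}

\bibitem{AM}
Atiyah, M.F., Macdonald, I.G. (1969):
{\it Introduction to Commutative Algebra.}
Addison-Wesley, Reading.

\bibitem{Berkesch}
Berkesch, C. (2011):
The rank of a hypergeometric system.
Compositio Mathematica {\bf 147}, 284--318. arXiv:0807.0453.

\bibitem{GZK}
Gel'fand, I.M., Zelevinskii, A.V., Kapranov, M.M. (1989):
Hypergeometric functions and toral manifolds.
Functional Analysis and its Applications {\bf 23}, 94--106.

\bibitem{MMW}
Matusevich, L.F., Miller, E., Walther, U. (2005):
Homological methods for hypergeometric families.
Journal of the American Mathematical Society {\bf 18}, 919--941.
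arXiv:math/0406383.

\bibitem{MV}
Musson, I.M., Van den Bergh, M. (1998):
Invariants under tori of rings of differential operators and related topics.
Memoirs of the American Mathematical Society {\bf 136}, no.~650.

\bibitem{Iso}
Saito, M. (2001):
Isomorphism classes of $A$-hypergeometric systems.
Compositio Mathematica {\bf 128}, 323--338. arXiv:math/9912213.

\bibitem{Prim}
Saito, M. (2007):
Primitive ideals of the ring of differential operators on an affine toric
variety.
Tohoku Mathematical Journal {\bf 59}, 119--144. arXiv:math/0505667.

\bibitem{SST}
Saito, M., Sturmfels, B., Takayama, N. (2000):
{\it Gr\"obner Deformations of Hypergeometric Differential Equations.}
Algorithms and Computation in Mathematics {\bf 6}, Springer, Berlin.

\bibitem{ST}
Saito, M., Traves, W.N. (2001):
Differential algebras on semigroup algebras.
Contemporary Mathematics {\bf 286}, 207--226.

\end{thebibliography}
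\end{document}
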